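\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\oP}{{\overline{P}}}
\newcommand{\map}{\operatorname{map}\nolimits}
\newcommand{\aut}{\operatorname{aut}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Fib}{\operatorname{Fib}\nolimits}
\newcommand{\coker}{\operatorname{coker}\nolimits}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title[Truncated mapping spaces and cellularization]{Truncated mapping spaces and cellularization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We characterize the spaces whose cellularization with respect to
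$B^m\Z/p^r$ is a $p$-torsion Postnikov piece. If $m\geq 2$, or if $X$ is
nilpotent, the cellularization of $X$ has no homotopy above degree $m+n$
exactly when the pointed mapping space $\map_*(B^m\Z/p^r,X)$ has none above
degree $n$. This removes the $H$-space hypothesis from a theorem of
Castellana, Crespo, and Scherer. More generally, for every connected space
$A$ and every nilpotent space $X$, we show that $\map_*(A,X)$ is
$n$-truncated if and only if $\widetilde H^j(A;\pi_iCW_AX)=0$ for $i\geq 2$
and $j<i-n$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a connected pointed space. The cellularization $CW_AX\to X$ of
Dror Farjoun~\cite{Dror} replaces a space $X$ by one which is built from $A$
by pointed homotopy colimits, without changing the pointed mapping space
$\map_*(A,X)$. Call a space \emph{$n$-truncated} if its homotopy groups
vanish above degree $n$ at every base point, and a \emph{Postnikov piece} if
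it is $n$-truncated for some $n$. When $CW_AX$ is a Postnikov piece, so is
$\map_*(A,X)$. This paper is about the converse.

Castellana, Crespo, and Scherer proved the converse when $X$ is an $H$-space
and $A$ is $B^m\Z/p=K(\Z/p,m)$. Their main result
\cite[Theorem~5.3]{CCS} says that if $\Omega^nX$ is $A$-local, then
$CW_AX\simeq F\times K(W,m)$, where $F$ is an $m$-connected $p$-torsion
Postnikov piece and $W$ is elementary abelian. The multiplication is needed
there in order to apply Bousfield's description~\cite{B94} of the fiber of the
nullification map $X\to P_AX$.

Two later results are close to our subject. Chach\'olski, Dror Farjoun,
Flores, and Scherer~\cite{CFFS} showed, for any $A$, that $CW_AX$ is a
nilpotent Postnikov piece if $X$ is one to begin with. Castellana and Flores
\cite[Theorem~6.1]{CF} proved a dichotomy for nilpotent spaces such that
$\Omega^nX$ is $B\Z/p$-local: either $CW_{B\Z/p}X$ is $n$-truncated, or it has
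infinitely many non-trivial homotopy groups. They decided the alternative for
classifying spaces of compact connected Lie groups, where both cases occur.

The condition on $\Omega^nX$ only concerns the component of the constant map
in $\map_*(A,X)$. For an $H$-space all the components are equivalent. We show
that, once all components are taken into account, no multiplication is needed
and $A$ can be arbitrary.

\medskip

\noindent{\bf Theorem~\ref{thm main}.}
{\it Let $A$ be a connected space, $X$ a nilpotent space, and $n\geq 0$. Then
$\map_*(A,X)$ is $n$-truncated if and only if
$$
\widetilde H^j(A;\pi_iCW_AX)=0\qquad\text{for all $i\geq 2$ and $j<i-n$.}
$$
If $A$ is simply connected, this holds for every connected space $X$.}

\medskip

This tells us exactly for which $A$ the converse above is true for all
nilpotent $X$. The first non-zero degree of $\widetilde H_*(A;\F_p)$ must be
bounded as $p$ runs over the primes for which this homology is not zero
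(Corollary~\ref{cor bounded}). The case $A=X$ describes the nilpotent spaces
with an $n$-truncated space of pointed self-maps. It is an analogue for all $n$
of the results on discrete spaces of self-maps that come from Bousfield's key
lemma~\cite{B97} and from its extension in~\cite{CFFS}.

Some hypothesis on $X$ is necessary, since $CW_{B\Z/2}B\Sigma_3$ has
infinitely many non-trivial homotopy groups \cite[Example~2.6]{FS}. For
$A=B^m\Z/p^r$ we find the precise one. We call a connected space
\emph{$p$-torsion} if all its homotopy groups, including the fundamental
group, are locally finite $p$-groups.

\medskip

\noindent{\bf Theorem~\ref{thm EM}.}
{\it Let $A=B^m\Z/p^r$, let $X$ be any connected space, and let $n\geq 0$.
Let $S\leq\pi_1X$ be generated by the images of $\pi_1A$ under all pointed
maps $A\to X$. Then $CW_AX$ is $p$-torsion and $(m+n)$-truncated if and only
if the following conditions hold:
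\begin{itemize}
\item[(i)] $\map_*(A,X)$ is $n$-truncated;
\item[(ii)] $S$ is a locally finite $p$-group;
\item[(iii)] $S$ acts trivially on $\pi_iX\otimes\Z[1/p]$ for
$2\leq i\leq n+1$.
\end{itemize}
Conditions {\rm (ii)} and {\rm (iii)} are automatic if $m\geq 2$ or $X$ is
nilpotent.}

\medskip

As a consequence, the first case of the Castellana--Flores dichotomy occurs
exactly when each component of the mapping space has finitely many
non-trivial homotopy groups (Corollary~\ref{cor components}). For $H$-spaces
we also observe that the splitting of~\cite{CCS} needs no finiteness
hypothesis (Theorem~\ref{thm H}).

The proof of Theorem~\ref{thm main} has two steps. If $\map_*(A,X)$ is
$n$-truncated, so is the monoid of pointed self-equivalences of $E=CW_AX$.
The universal fibration with fiber $E$ then exhibits $E$ as a retract of the
fiber of a map from its Postnikov section $E[n+1]$ to a nullification of the
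cofiber $E[n+1]/E$. The second step, carried out in
Section~\ref{sec quotients}, is to control the homotopy groups of such
nullified cofibers. The idea of comparing a space with the fiber of a map to
a nullified cofiber is due to Chach\'olski~\cite{Ch}, and a related
construction is central in~\cite{CFFS}.

\section{Strongly local spaces}
\label{sec strong}

In this section we recall the tools we need, and study the spaces which are
local one homotopy group at a time.

Spaces are pointed and have the homotopy type of a CW-complex. Fibers,
cofibers, limits, and colimits of spaces are understood in the homotopy
sense, and $B/K$ is the cofiber of a map $K\to B$. We write $X[n]$ for the
$n$-th Postnikov section. Nilpotent spaces are connected, and $A$ is always a
connected space. A space $N$ is \emph{$A$-local} if $N\to\map(A,N)$ is an
equivalence, and $K$ is \emph{$A$-acyclic} if $P_AK\simeq *$. The fiber of
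$X\to P_AX$ is $\oP_AX$. A \emph{GEM} is a product of Eilenberg--Mac~Lane
spaces of abelian groups. We use the following standard facts, for which the
general references are \cite{B94,Ch,Dror}.

\begin{itemize}
\item[(F1)] The $A$-local spaces are closed under limits, extensions by
fibrations, and passage to unions of components. They are $\Sigma A$-local.
The $A$-acyclic spaces are closed under pointed colimits and extensions by
fibrations. If $K$ is $A$-acyclic, then $\Sigma K$ is $\Sigma A$-acyclic, $K$
is at least as connected as $A$, and $K$ is acyclic for every homology theory
for which $A$ is.

\item[(F2)] The space $\oP_AX$ is $A$-acyclic, and a map with connected
target and $A$-acyclic fiber is a $P_A$-equivalence. Moreover
$\Omega P_{\Sigma A}X\simeq P_A\Omega X$. The functors $P_A$ and $CW_A$
preserve finite products, and $P_A$ preserves GEMs.

\item[(F3)] A fibration $F\to E\to B$ with connected base maps, over $B$, to
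a fibration $P_AF\to\overline E\to B$, and $E\to\overline E$ is a
$P_A$-equivalence.

\item[(F4)] The $A$-cellular spaces include $SP^\infty A$ and all
$\Sigma A$-acyclic spaces, and are closed under retracts. The connected base
of a fibration with $A$-cellular fiber and total space is $A$-cellular. Every
connected space $Z$ is $\Sigma\Omega Z$-cellular.

\item[(F5)] For connected $X$ there is a fibration $CW_AX\to X\to Y_X$ with
$Y_X$ connected and $\Sigma A$-local \cite[Theorem~20.3]{Ch}.

\item[(F6)] (Key lemma, \cite[5.3]{B97}.) If $Z$ is connected, $Y$ is simply
connected, and $\map_*(Z,Y)$ is homotopically discrete, then the restriction
$\map_*(SP^\infty Z,Y)\to\map_*(Z,Y)$ is an equivalence.
\end{itemize}

Three elementary remarks will be used repeatedly.

\begin{itemize}
\item[(R1)] If $\map_*(A,X)$ is $n$-truncated, so is $\map_*(Z,X)$ for every
$A$-cellular $Z$. Indeed, limits of $n$-truncated spaces are $n$-truncated.

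\item[(R2)] If $\widetilde H_j(A;\F_p)\neq0$, then $K(\Z/p,j)$ is
$A$-cellular. It is a retract of the reduced free simplicial vector space
$\F_p[A]$, and (F4) applies to the fibration
$\Z[A]\xrightarrow{p}\Z[A]\to\F_p[A]$, where $\Z[A]\simeq SP^\infty A$.

\item[(R3)] The homotopy sequence of a fibration $F\to E\to B$ is
$\pi_1F$-equivariant, for the trivial action on $\pi_*B$. In particular the
image of $\pi_2B$ in $\pi_1F$ is central. Thus by (F5), if $X[k]$ is
nilpotent, so is $(CW_AX)[k]$; compare \cite[Lemma~2.5]{CF}.
\end{itemize}

For an integer $s$, let $\N_s$ be the class of abelian groups $M$ such that
$\widetilde H^j(A;M)=0$ for all $j\leq s$. These classes decrease with $s$,
and are closed under products and extensions. For $s\leq0$ the class $\N_s$
contains all abelian groups.

\begin{Lem}
\label{lem algebra}
Let $f\colon M\to M'$ be a homomorphism with $M\in\N_s$ and
$M'\in\N_{s-1}$. Then $\ker f\in\N_s$ and $\coker f\in\N_{s-1}$. If
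$M'\in\N_s$, then the image of $f$ lies in $\N_s$.
\end{Lem}

\begin{proof}
Regard $f$ as a cochain complex $C$ in degrees $0$ and $1$. The exact
sequence
$$
\widetilde H^{j-1}(A;M')\to\widetilde H^j(A;C)\to\widetilde H^j(A;M)
$$
shows that the hypercohomology in the middle vanishes for $j\leq s$. A
complex of abelian groups is quasi-isomorphic to its cohomology, so
$$
\widetilde H^j(A;C)\cong\widetilde H^j(A;\ker f)\oplus
\widetilde H^{j-1}(A;\coker f).
$$
This proves the first assertion. For the second, apply the first to
$M'\to\coker f$.
\end{proof}

\begin{Def}
Let $k\geq1$. A connected space $Z$ is \emph{strongly $\Sigma^kA$-local} if
$K(\pi_iZ,i)$ is $\Sigma^kA$-local for all $i\geq2$, that is, if
$\pi_iZ\in\N_{i-k}$ for all $i\geq 2$.
\end{Def}

This property passes to retracts, and from $k$ to $k+1$. It holds for
connected $k$-truncated spaces, and for connected $\Sigma^kA$-local GEMs.

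\begin{Lem}
\label{lem fibrations}
Let $F\to E\to B$ be a fibration of connected spaces and $k\geq1$.
\begin{enumerate}
\item If $F$ and $B$ are strongly $\Sigma^kA$-local, so is $E$.
\item If $E$ is strongly $\Sigma^kA$-local and $B$ is strongly
$\Sigma^{k+1}A$-local, then $F$ is strongly $\Sigma^kA$-local.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $i\geq2$. The group $\pi_iE$ is an extension of
$\ker(\pi_iB\to\pi_{i-1}F)$ by $\coker(\pi_{i+1}B\to\pi_iF)$. In case (1)
both lie in $\N_{i-k}$ by Lemma~\ref{lem algebra}. (For $i=2$, replace
$\pi_1F$ by the image of $\pi_2B$, which is abelian and so belongs to
$\N_{1-k}$.) Similarly $\pi_iF$ is an extension of $\ker(\pi_iE\to\pi_iB)$ by
$\coker(\pi_{i+1}E\to\pi_{i+1}B)$, and in case (2) both lie in $\N_{i-k}$.
\end{proof}

The first part of the next lemma is due to Bousfield~\cite{B94} and to Dror
Farjoun and Smith~\cite{DS}. We recall how it follows from the key lemma.

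\begin{Lem}
\label{lem tower}
A space which is $\Sigma A$-acyclic and $\Sigma^2A$-local is a GEM.
Consequently, if $Z$ is connected and $P_{\Sigma A}Z$ is strongly
$\Sigma^2A$-local, then $P_{\Sigma^kA}Z$ is strongly $\Sigma^kA$-local for
every $k\geq2$.
\end{Lem}

\begin{proof}
Let $F$ be $\Sigma A$-acyclic and $\Sigma^2A$-local. Then $F$ is simply
connected, and $\Omega F$ is $A$-acyclic and $\Sigma A$-local. Thus
$\map_*(\Sigma\Omega F,\Omega F)\simeq *$. It follows that the group-like
space $\map_*(\Omega F,\Omega F)\simeq\map_*(\Sigma\Omega F,F)$ is
homotopically discrete. By (F4) and (R1), so is $\map_*(F,F)$. By (F6), $F$
is a retract of $SP^\infty F$, hence a GEM.

For $k\geq2$ the fiber of $P_{\Sigma^kA}Z\to P_{\Sigma^{k-1}A}Z$ is
$\Sigma^{k-1}A$-acyclic and $\Sigma^kA$-local. It is therefore a GEM, and
strongly $\Sigma^kA$-local. We conclude by induction on $k$, using
Lemma~\ref{lem fibrations}(1).
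\end{proof}

\section{Nullification of quotients of Postnikov pieces}
\label{sec quotients}

Lemma~\ref{lem tower} gives no information on the bottom stage
$P_{\Sigma A}Z$. We now treat this stage when $Z$ is the cofiber of a map
from an $A$-acyclic space to a nilpotent Postnikov piece. The point is that a
principal fibration descends to the nullified cofibers. The argument combines
the mechanism of Zabrodsky's lemma with the fiberwise techniques
of~\cite{DS}.

We write $\aut(Y)$ and $\aut_*(Y)$ for the monoids of free and of pointed
self-equivalences of a connected space $Y$. Fibrations with fiber $Y$ are
pulled back from the universal one, $Y\to B\aut_*(Y)\to B\aut(Y)$,
see~\cite{May}. If $Y$ is $\Sigma^kA$-local, then so is $\aut(Y)$ by (F1).
Hence $B\aut(Y)$ and its universal cover are $\Sigma^{k+1}A$-local.

\begin{Lem}
\label{lem descent}
Let $B\to B'\to L$ be a fibration of connected spaces with $L$ simply
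connected. Let $u\colon K\to B$ be a map from an $A$-acyclic space. Then there
is a fibration
$$
P_{\Sigma A}(B/K)\longrightarrow D\longrightarrow P_{\Sigma^2A}L
$$
in which $D$ is $\Sigma^2A$-local and
$P_{\Sigma A}D\simeq P_{\Sigma A}(B'/K)$.
\end{Lem}

\begin{proof}
Put $\Gamma=\Omega L$, a connected space. The lift $u$ provides a
null-homotopy of $K\to B'\to L$, and so a map $B'/K\to L$. Let $\Phi$ be its
fiber. Taking fibers over $L$ commutes with pushouts~\cite{Puppe}, so $\Phi$
is the pushout of
$$
\Gamma\longleftarrow K\times\Gamma\longrightarrow B.
$$
Here the left map is the projection, and the right map restricts to $u$ on
$K\times *$. The projection factors through
$(K\times\Gamma)/K=K_+\wedge\Gamma$. Hence $\Phi$ is also the pushout of
$$
\Gamma\xleftarrow{\ q\ }K_+\wedge\Gamma\longrightarrow B/K.
$$

We claim that $q$ is a $P_{\Sigma A}$-equivalence. Let $N$ be connected and
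$\Sigma A$-local. As $\Sigma K$ is $\Sigma A$-acyclic, the component of the
constant map in $\map_*(K,N)$ is contractible. The inclusion of constant maps
thus identifies $N$ with the base component of $\map(K,N)$. Since $\Gamma$ is
connected, $q$ induces an equivalence
$$
\map_*(\Gamma,N)\simeq\map_*(\Gamma,\map(K,N))=\map_*(K_+\wedge\Gamma,N),
$$
which proves the claim. It follows that $B/K\to\Phi$ is a
$P_{\Sigma A}$-equivalence.

Set $Y=P_{\Sigma A}(B/K)$. Applying (F3) to $\Phi\to B'/K\to L$ we get a
fibration $Y\to Z\to L$ with $P_{\Sigma A}Z\simeq P_{\Sigma A}(B'/K)$. Its
classifying map factors through $P_{\Sigma^2A}L$, because $B\aut(Y)$ is
$\Sigma^2A$-local. So it is pulled back from a fibration
$Y\to D\to P_{\Sigma^2A}L$. The space $D$ is $\Sigma^2A$-local by (F1). The
fiber of $Z\to D$ is $\oP_{\Sigma^2A}L$, which is $\Sigma A$-acyclic, so that
$P_{\Sigma A}D\simeq P_{\Sigma A}Z$.
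\end{proof}

\begin{Prop}
\label{prop quotient}
Let $K\to B$ be a map from an $A$-acyclic space to a nilpotent Postnikov
piece. Then $P_{\Sigma A}(B/K)$ is strongly $\Sigma^2A$-local.
\end{Prop}

\begin{proof}
We argue by induction on the length of a principal refinement of the
Postnikov tower of $B$. If $B\simeq *$, then $B/K\simeq\Sigma K$ is
$\Sigma A$-acyclic and there is nothing to prove. Otherwise $B$ is the fiber
of a map $B'\to L=K(M,i)$, where $i\geq2$ and the result is known for $B'$.

Consider the fibration of Lemma~\ref{lem descent}. By induction
$P_{\Sigma A}D$ is strongly $\Sigma^2A$-local. By Lemma~\ref{lem tower}, so is
$D\simeq P_{\Sigma^2A}D$. The base $P_{\Sigma^2A}L$ is a $\Sigma^2A$-local GEM
by (F2), and in particular it is strongly $\Sigma^3A$-local.
Lemma~\ref{lem fibrations}(2) completes the induction.
\end{proof}

\section{Cellularization of nilpotent spaces}
\label{sec nilpotent}

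We begin this section with a description of the cellularization which is
valid for every space with a truncated mapping space. Nilpotence enters only
afterwards, through Proposition~\ref{prop quotient}.

\begin{Prop}
\label{prop principal}
Let $X$ be connected, $E=CW_AX$, and $n\geq0$. Then $\map_*(A,X)$ is
$n$-truncated if and only if there is a fibration
$$
E\longrightarrow B\longrightarrow N
$$
where $B$ is connected and $(n+1)$-truncated, and $N$ is simply connected and
$\Sigma^{n+2}A$-local. In that case $\pi_1E$ acts trivially on $\pi_iE$ for
$i>n+1$.
\end{Prop}

\begin{proof}
Suppose that $\map_*(A,E)\simeq\map_*(A,X)$ is $n$-truncated. Then $E$ is
$\Sigma^{n+1}A$-local, so the universal cover $N$ of $B\aut(E)$ is
$\Sigma^{n+2}A$-local. Pull the universal fibration back to $N$. The total
space $B$ is connected, and it is a covering space of $B\aut_*(E)$. By (R1)
the space $\map_*(E,E)$ is $n$-truncated. Hence $B\aut_*(E)$ and $B$ are
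$(n+1)$-truncated.

Conversely, suppose given such a fibration. Since $A$ is connected,
$\map_*(A,B)$ is $n$-truncated. The base component of $\map_*(A,N)$ is
$(n+1)$-truncated. So the fiber $\map_*(A,E)$ is $n$-truncated.

The last assertion follows from (R3), as $\pi_{i+1}N\to\pi_iE$ is an
isomorphism for $i>n+1$.
\end{proof}

\begin{Lem}
\label{lem retract}
Let $E$ be an $A$-cellular space such that $\map_*(A,E)$ is $n$-truncated,
and let $Q=E[n+1]$. If $P_{\Sigma A}(Q/E)$ is strongly $\Sigma^2A$-local, then
$E$ is strongly $\Sigma^{n+1}A$-local.
\end{Lem}

\begin{proof}
Let $E\xrightarrow{\iota}B\to N$ be the fibration of
Proposition~\ref{prop principal}. As $B$ is $(n+1)$-truncated, $\iota$
factors through $Q$. The null-homotopy which exhibits $E$ as the fiber extends
$Q\to B\to N$ to a map $Q/E\to N$. This map factors through
$Y=P_{\Sigma^{n+2}A}(Q/E)$. We obtain maps
$$
E\longrightarrow\Fib(Q\to Q/E)\longrightarrow\Fib(Q\to Y)
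\longrightarrow\Fib(B\to N).
$$
Their composite is determined by $\iota$ and the null-homotopy we started
with, so it is an equivalence. Hence $E$ is a retract of $\Fib(Q\to Y)$. This
fiber is connected, because $Q/E$ and $Y$ are simply connected.

Now $Q$ is strongly $\Sigma^{n+1}A$-local, being $(n+1)$-truncated, and $Y$ is
strongly $\Sigma^{n+2}A$-local by Lemma~\ref{lem tower}. We conclude by
Lemma~\ref{lem fibrations}(2).
\end{proof}

\begin{Thm}
\label{thm main}
Let $A$ be a connected space, $X$ a nilpotent space, and $n\geq 0$. Then
$\map_*(A,X)$ is $n$-truncated if and only if
$$
\widetilde H^j(A;\pi_iCW_AX)=0\qquad\text{for all $i\geq 2$ and $j<i-n$.}
$$
If $A$ is simply connected, this holds for every connected space $X$.
\end{Thm}

\begin{proof}
When $A$ is simply connected we may replace $X$ by its universal cover, so we
assume that $X$ is nilpotent. Then $E=CW_AX$ is nilpotent by (R3). The
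displayed condition says that $E$ is strongly $\Sigma^{n+1}A$-local. If
$\map_*(A,X)$ is $n$-truncated, it follows from Lemma~\ref{lem retract} and
Proposition~\ref{prop quotient}, applied to $E\to E[n+1]$.

For the converse, fix $i\geq2$ and put $s=i-n-1$ and $\pi=\pi_1E$. For a
$\pi$-module $M$ whose underlying group lies in $\N_s$, consider
$$
M\longrightarrow\prod_{g\in\pi}M,\qquad x\longmapsto(gx-x)_{g}.
$$
By Lemma~\ref{lem algebra} its kernel $M^\pi$ and its image $M/M^\pi$ lie in
$\N_s$. Iterating, we see that the nilpotent module $\pi_iE$ has a finite
filtration whose quotients are trivial modules in $\N_s$. Therefore
$H^j(A,*;\pi_iE)=0$ for $j\leq s$, with coefficients twisted by any
homomorphism $\pi_1A\to\pi$.

The $t$-th homotopy group of a non-empty fiber of
$$
\map_*(A,E[i])\longrightarrow\map_*(A,E[i-1])
$$
is such a twisted group $H^{i-t}(A,*;\pi_iE)$, and it vanishes for $t>n$. The
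space $\map_*(A,E[1])$ is homotopically discrete. By induction every
$\map_*(A,E[i])$ is $n$-truncated, and so is their limit $\map_*(A,E)$.
\end{proof}

\begin{Rmk}
The proof of the ``only if'' part uses only that $X[n+1]$ is nilpotent. For
$n=0$ this is a condition on the fundamental group alone.
\end{Rmk}

We can now say for which $A$ the cellularization has to be a Postnikov piece.
Put $\F_0=\Q$. For $p$ a prime or zero, let $d_p\leq\infty$ be the least $j$
with $\widetilde H_j(A;\F_p)\neq0$. Let $d(A)$ be the supremum of those $d_p$
which are finite, and $d(A)=0$ if there are none. For instance $d(A)$ is
finite if $A$ is finite dimensional or has $p$-local reduced homology.

\begin{Cor}
\label{cor bounded}
Let $A$ be a connected space.
\begin{enumerate}
\item If $d(A)<\infty$, $X$ is nilpotent, and $\map_*(A,X)$ is $n$-truncated,
then $CW_AX$ is $(n+d(A)+1)$-truncated.
\item If $d(A)=\infty$, there is a connected GEM $X$ such that $\map_*(A,X)$
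is homotopically discrete and $CW_AX$ is not a Postnikov piece.
\end{enumerate}
In particular, a nilpotent space $X$ with $d(X)<\infty$ is a Postnikov piece
if and only if $\map_*(X,X)$ is one.
\end{Cor}

\begin{proof}
(1) Write $d=d(A)$ and $E=CW_AX$, and let $M=\pi_iE$ with $i\geq n+d+2$. Then
$M\in\N_{d+1}$ by Theorem~\ref{thm main}. If $d_p$ is finite, $\N_d$ contains
no non-zero $\F_p$-vector space.

Let $p$ be a prime. If $d_p<\infty$, the kernel and cokernel of multiplication
by $p$ on $M$ lie in $\N_d$ by Lemma~\ref{lem algebra}, and so they vanish. If
$d_p=\infty$, the nilpotent space $E$ is $\F_p$-acyclic, and its homotopy
groups are uniquely $p$-divisible \cite[V.3]{BK}. Thus $M$ is a rational
vector space. If $d_0<\infty$ this forces $M=0$. If $d_0=\infty$, then $E$ is
rationally acyclic and $M$ is torsion, so again $M=0$.

(2) Take $X=\prod K(\Z/p,d_p)$, the product being over the primes with
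$d_p<\infty$. Then $\map_*(A,X)$ is homotopically discrete. Each factor is an
$A$-cellular retract of $X$ by (R2), hence a retract of $CW_AX$.

The last assertion follows from (1) with $A=X$.
\end{proof}

\section{Cellularization with respect to $B^m\Z/p^r$}
\label{sec EM}

In this section $A=B^m\Z/p^r=K(\Z/p^r,m)$ with $m,r\geq1$, and $X$ is no
longer assumed to be nilpotent. Every $A$-acyclic space is $(m-1)$-connected
and $\Z[1/p]$-acyclic, so it is $p$-torsion if it is simply connected. Since
$H^m(A;M)=\Hom(\Z/p^r,M)$, we also have:
\begin{equation}
\label{eq torsion}
\text{a $p$-torsion group which lies in $\N_m$ is zero.}
\end{equation}
The following lemma is essentially \cite[Proposition~2.1]{CCS}.

\begin{Lem}
\label{lem generators}
If $E$ is $A$-cellular, then $\pi_mE$ is generated by the images of $\pi_mA$
under the pointed maps $A\to E$.
\end{Lem}

\begin{proof}
Let $G$ be the subgroup they generate, and let $E'$ be the pullback of
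$E\to K(\pi_mE,m)\leftarrow K(G,m)$. Since $\map_*(A,K(H,m))$ is equivalent
to the set $\Hom(\Z/p^r,H)$, the map $E'\to E$ induces an equivalence on
$\map_*(A,-)$. As $E$ is $A$-cellular, this map has a section. Hence
$G=\pi_mE$.
\end{proof}

For $m=1$ we need a substitute for Proposition~\ref{prop quotient}, because a
$p$-torsion Postnikov piece need not be nilpotent. The reduction to finite
subgroups below follows the proof of \cite[Proposition~2.4]{CCS}.

\begin{Lem}
\label{lem locally finite}
Let $m=1$, let $E$ be a $p$-torsion $A$-cellular space, and let $n\geq0$. Then
$E[n+1]/E$ is $\Sigma A$-acyclic.
\end{Lem}

\begin{proof}
By (R2) and (F1), the classifying space of a locally finite $p$-group is
$A$-acyclic. By (F2) it follows that $K(M,i)$ is $\Sigma A$-acyclic if $M$ is
$p$-torsion and $i\geq2$. So the universal cover of $E[n+1]$ is
$\Sigma A$-acyclic. Writing $\pi=\pi_1E$, we conclude that
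$E[n+1]/E\to B\pi/E$ is a $P_{\Sigma A}$-equivalence.

Let $K\to E$ be the wedge of representatives of all pointed homotopy classes
$A\to E$. In the cofibration
$$
B\pi/K\longrightarrow B\pi/E\longrightarrow\Sigma(E/K)
$$
the last term is $\Sigma A$-acyclic. It is thus enough to show that $B\pi/K$
is $\Sigma A$-acyclic. For a finite subwedge $K'\subset K$, let $\pi'$ be the
image of $\pi_1K'$ in $\pi$, a finite $p$-group. By
Lemma~\ref{lem generators} these groups exhaust $\pi$. Hence $B\pi/K$ is the
filtered pointed colimit of the spaces $B\pi'/K'$, and it suffices to prove
that $Y=P_{\Sigma A}(B\pi'/K')$ is contractible.

The space $Y$ is simply connected and $A$-acyclic, hence $p$-torsion. It is
strongly $\Sigma^2A$-local by Proposition~\ref{prop quotient}. By
\eqref{eq torsion} we get $\pi_iY=0$ for $i\geq3$, so $Y\simeq K(M,2)$. Since
$Y$ is $\Sigma A$-local, $M$ lies in $\N_1$ and vanishes as well.
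\end{proof}

\begin{Thm}
\label{thm EM}
Let $A=B^m\Z/p^r$, let $X$ be any connected space, and let $n\geq 0$.
Let $S\leq\pi_1X$ be generated by the images of $\pi_1A$ under all pointed
maps $A\to X$. Then $CW_AX$ is $p$-torsion and $(m+n)$-truncated if and only
if the following conditions hold:
\begin{itemize}
\item[(i)] $\map_*(A,X)$ is $n$-truncated;
\item[(ii)] $S$ is a locally finite $p$-group;
\item[(iii)] $S$ acts trivially on $\pi_iX\otimes\Z[1/p]$ for
$2\leq i\leq n+1$.
\end{itemize}
Conditions {\rm (ii)} and {\rm (iii)} are automatic if $m\geq 2$ or $X$ is
nilpotent.
\end{Thm}

\begin{proof}
We use two algebraic facts. First, a locally nilpotent group generated by
elements of $p$-power order is a locally finite $p$-group. Second, a unipotent
automorphism $g$ of a $\Z[1/p]$-module with $g^{p^e}=1$ is the identity. Indeed
$g^{p^e}-1=(g-1)(p^e+\nu)$ with $\nu$ nilpotent, and the second factor is
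invertible. These facts give (ii) and (iii) for nilpotent $X$. For $m\geq2$
the group $S$ is trivial.

Let $E=CW_AX$ and $\pi=\pi_1E$. By Lemma~\ref{lem generators} the image of
$\pi$ in $\pi_1X$ is $S$. By (F5) and (R3) the kernel of $\pi\to S$ is central,
and for $i\geq2$ there is an exact sequence of $\pi$-modules
\begin{equation}
\label{eq sequence}
\pi_{i+1}Y_X\longrightarrow\pi_iE\longrightarrow\pi_iX
\longrightarrow\pi_iY_X
\end{equation}
with trivial action at both ends.

Suppose that $E$ is $p$-torsion and $(m+n)$-truncated. Then (i) holds because
$A$ is $(m-1)$-connected, and (ii) holds because $S$ is a quotient of $\pi$.
Sequence \eqref{eq sequence} embeds $\pi_iX\otimes\Z[1/p]$ in a trivial
module, which gives (iii).

Suppose now that the three conditions hold. By \eqref{eq torsion} it is enough
to prove that $E$ is $p$-torsion and strongly $\Sigma^{n+1}A$-local. If
$m\geq2$, then $E$ is simply connected, hence $p$-torsion, and
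Theorem~\ref{thm main} applies.

Let $m=1$. The group $\pi$ is a central extension of a locally finite
$p$-group, so it is locally nilpotent. By Lemma~\ref{lem generators} it is a
locally finite $p$-group. It acts trivially on $\pi_iE\otimes\Z[1/p]$ for all
$i\geq2$. For $i>n+1$ this follows from Proposition~\ref{prop principal}. For
$i\leq n+1$ the action is unipotent by (iii) and \eqref{eq sequence}, hence
trivial.

We show by induction on $i\geq2$ that $\pi_iE$ is $p$-torsion. If this holds
below degree $i$, the Hurewicz theorem modulo $p$-torsion groups shows that
the reduced $\Z[1/p]$-homology of the universal cover of $E$ vanishes below
degree $i$, and equals $\pi_iE\otimes\Z[1/p]$ in degree $i$. The higher
homology of $\pi$ with coefficients in any $\Z[1/p][\pi]$-module vanishes.
Therefore
$$
0=H_i(E;\Z[1/p])\cong(\pi_iE\otimes\Z[1/p])_\pi=\pi_iE\otimes\Z[1/p].
$$
Thus $E$ is $p$-torsion. Lemmas~\ref{lem locally finite}
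and~\ref{lem retract} show that it is strongly $\Sigma^{n+1}A$-local.
\end{proof}

For non-nilpotent $X$ the cellularization can also be a Postnikov piece which
is not $p$-torsion, as happens for $B\Z/p\vee B\Z/p$. We do not classify
these. For nilpotent spaces, on the other hand, one does not even need a
bound common to all components of the mapping space.

\begin{Cor}
\label{cor components}
Let $X$ be connected, and nilpotent if $m=1$. Then $CW_AX$ is a Postnikov
piece if and only if each component of $\map_*(A,X)$ is a Postnikov piece.
\end{Cor}

\begin{proof}
Only the ``if'' part needs proof. Passing to the universal cover when
$m\geq2$, we may assume that $X$ is nilpotent. The hypothesis on the base
component says that $X$ is $\Sigma^kA$-local for some $k$. By
Theorem~\ref{thm EM} it is enough to show that every component $T$ of
$\map_*(A,X)$ is $(k+m)$-truncated.

Suppose that the last non-trivial homotopy group of $T$ is $M=\pi_tT$, with
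$t>k+m$. By (F1) the space $T$ is $\Sigma^kA$-local, so the base component
$T'$ of $\Omega^{t-m-1}T$ is $A$-local. Apply $\map_*(A,-)$ to the fibration
$K(M,m+1)\to T'\to T'[m]$. The total space becomes contractible and the base
homotopically discrete, so $M\in\N_{m+1}$. By Lemma~\ref{lem algebra} and
\eqref{eq torsion}, $M$ is uniquely $p$-divisible.

Let $V$ be the Moore space $M(\Z[1/p],t)$. Then
$[V,T]\cong\Hom(\Z[1/p],M)\neq0$. However
$\map_*(A,X)\simeq\map_*(A,X^\wedge_p)$ by \cite[Theorem~1.5]{Miller}, and
$X^\wedge_p$ is $V$-local since $V$ is $\F_p$-acyclic. So $T$ is $V$-local by
(F1), a contradiction.
\end{proof}

\begin{Ex}
Consider a finite tower $X=X_c\to\dots\to X_0=*$ in which $X_{j+1}$ is the
fiber of an arbitrary map $X_j\to N_j$. Assume that $N_j$ is simply connected
and $\Omega^{n+2}N_j$ is $A$-local. For large $n$, Miller's
theorem~\cite{Miller} allows us to take for the $N_j$ connected covers of
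finite complexes or of classifying spaces of compact Lie groups. We may also
take Postnikov pieces. The space $X$ is nilpotent, but in general it is
neither an $H$-space nor a Postnikov piece. The non-empty fibers of
$\map_*(A,X_{j+1})\to\map_*(A,X_j)$ are equivalent to the $n$-truncated loop
space $\map_*(A,\Omega N_j)$. Hence $CW_AX$ is $p$-torsion, with homotopy in
degrees $m$ to $m+n$.
\end{Ex}

The next example shows that, for every $m$, it is not enough to look at the
component of the constant map, even when $X$ is simply connected.

\begin{Ex}
Let $p$ be odd and $A=B^m\Z/p$. For $m=1$, the space $BS^3$ has an $A$-local
loop space, but $CW_ABS^3$ is not a Postnikov piece~\cite{CF}. For $m\geq2$
take $X=P_{\Sigma A}(A\vee A)$. Then $\Omega X$ is $A$-local. Moreover $X$ is
$A$-cellular by (F2) and (F4), hence $p$-torsion.

Suppose that $X$ has a last non-trivial homotopy group, in degree $t$. Then
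$[\Sigma^{t-m}A,X]\cong\Hom(\Z/p,\pi_tX)\neq0$, which forces $t=m$. As
$\oP_{\Sigma A}(A\vee A)$ is $m$-connected, the nullification map must be the
inclusion $A\vee A\to A\times A$. Its fiber $\Sigma\Omega A\wedge\Omega A$ is
then $\Sigma A$-acyclic. But $A$ is acyclic for the Morava $K$-theory $K(m-1)$
and $\Omega A$ is not~\cite{RW}. By the K\"unneth formula this contradicts
(F1).
\end{Ex}

\section{Cellularization of $H$-spaces}
\label{sec H}

We finish with the product decomposition, which holds for all connected
$H$-spaces. The section is constructed as in \cite[Theorem~4.1]{CCS}, and the
use of Theorem~\ref{thm EM} in the proof could be replaced by Bousfield's
results on $H$-spaces \cite{B94,B97}.

\begin{Thm}
\label{thm H}
Let $A=B^m\Z/p$ and let $X$ be any connected $H$-space. Then
$$
CW_AX\simeq\oP_{\Sigma A}X\times K(W,m),
$$
where $W$ is an elementary abelian $p$-group, which can be identified with the
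image of $[A,X]\to[A,P_{\Sigma A}X]$. For $n\geq1$, the $m$-connected $H$-space
$\oP_{\Sigma A}X$ is $(m+n-1)$-truncated if and only if $\Omega^nX$ is
$A$-local.
\end{Thm}

\begin{proof}
By (F2) the spaces $E=CW_AX$, $Z=P_{\Sigma A}E$, and $F=\oP_{\Sigma A}E$ are
$H$-spaces, and $F$ is $m$-connected. Apply (F3) to the fibration of (F5).
Since $Y_X$ is $\Sigma A$-local, we obtain a fibration
\begin{equation}
\label{eq nullified}
Z\longrightarrow P_{\Sigma A}X\longrightarrow Y_X.
\end{equation}
In particular $F\simeq\oP_{\Sigma A}X$.

The space $Z$ is $A$-cellular by (F4). All components of $\map_*(A,Z)$ are
equivalent to that of the constant map, which is contractible.
Theorem~\ref{thm EM} with $n=0$ gives $Z\simeq K(W,m)$, where $W=\pi_mE$. The
elements $f_*(1)$, for $f\colon A\to E$, form a subgroup of $W$ because $E$ is
an $H$-space. By Lemma~\ref{lem generators} this subgroup is $W$. So $W$ is
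elementary abelian, and $[A,X]\cong[A,E]\to[A,Z]\cong W$ is onto. The map
$[A,Z]\to[A,P_{\Sigma A}X]$ is injective by \eqref{eq nullified}, as the base
component of $\map_*(A,Y_X)$ is contractible. This identifies $W$.

Choose an ordered basis of $W$ and a map $A\to E$ realizing each basis
element. We may assume that the unit of $E$ is strict. Multiplying these maps
in order, with brackets to the left, defines a map
$\sigma\colon K(W,m)\to E$ on the weak product of the copies of $A$. It is an
isomorphism on $\pi_m$. The product of $\sigma$ with the fiber inclusion is
therefore an equivalence $F\times K(W,m)\to E$.

Finally, since all components of $\map_*(A,X)$ are equivalent, $\Omega^nX$ is
$A$-local exactly when $\map_*(A,X)$ is $(n-1)$-truncated. The last assertion
thus follows from Theorem~\ref{thm EM}.
\end{proof}

\begin{Rmk}
When $\Omega^nX$ is $A$-local, Theorem~\ref{thm H} gives back
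\cite[Theorem~5.3]{CCS}. The top degree appears as $n$ in the 2004 preprint
version of that theorem, which is correct for $m=1$. In general it must be
read as $m+n-1$, as one sees from $X=K(\Z/p,m+n-1)$ with $n\geq2$.
\end{Rmk}

\end{document}
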